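\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hK}{\widehat K}
\newcommand{\eps}{\varepsilon}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mY}{\mathcal{Y}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Pointwise and Hausdorff rates for empirical risk minimization over convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

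\begin{document}
\maketitle

\begin{abstract}
A convex body can be estimated from noisy membership data by least squares, or by empirical risk minimization, over all convex sets. This estimator is known to be minimax rate optimal for the volume of the symmetric difference. We prove that it is also optimal locally and in Hausdorff distance, in every dimension and without any smoothness of the boundary. The probability of missing a point decays exponentially in the expected number of observations in the smallest cap containing that point. This gives matching upper and lower bounds at each individual body, for each value of the support function and for the Hausdorff distance. For uniform design, the estimator attains the minimax Hausdorff rates $n^{-1/d}$ for general bodies and $(\log n/n)^{2/(d+1)}$ under a rolling ball condition. The proof uses only two local modifications of the estimator. Hence the same bounds hold for a polynomial-time local search, although exact minimization is NP-hard for $d\geq 3$.
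\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a convex body. Suppose that an unknown convex body $K\subseteq\Omega$ is seen through $n$ noisy pixels at random locations,
\begin{align}\label{eq.image}
Y_i=\one(X_i\in K)-\tfrac12+\xi_i,\qquad i=1,\dots,n.
\end{align}
Here the $X_i$ are drawn independently from a design distribution $\mu$ on $\Omega$, and the $\xi_i$ are independent $N(0,\sigma^2)$ errors. Fitting $\one(\cdot\in G)-\frac12$ by least squares, over all compact convex $G\subseteq\Omega$, amounts to choosing
\begin{align}\label{eq.erm}
\hK\in\argmax_{G}S(G),\qquad S(G):=\sum_{i=1}^nY_i\one(X_i\in G).
\end{align}
If the $Y_i\in\{-1,1\}$ are noisy class labels instead, then \eqref{eq.erm} is the empirical risk minimizer (ERM) for the misclassification loss. The estimator has no tuning parameter. Entropy methods bound its Nikodym error $\mu(\hK\triangle K)$. For uniform design the minimax rate in this loss is $n^{-2/(d+1)}$ \cite{MT95}, and Han \cite{Han21} showed that \eqref{eq.erm} attains it even for $d\geq4$, where the entropy integral diverges.

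The Nikodym error says little about any particular part of the boundary. Suppose, for instance, that $K$ is a feasible region learned from noisy pass/fail experiments, and that a linear objective is afterwards maximized over $\hK$. The outcome depends on a small region, typically near a corner of $K$. The relevant losses are then the error of the support function and its maximum over all directions, the Hausdorff distance $d_H(\hK,K)$. Removing a corner of height $t$ changes the volume only by about $t^d$. The Nikodym bound therefore gives no more than the Hausdorff rate $n^{-2/(d(d+1))}$.

Much more is known without noise. The convex hull of the design points in $K$ has Hausdorff error $O((\log n/n)^{1/d})$ in general and $O((\log n/n)^{2/(d+1)})$ for smooth $K$ \cite{DW96,Bru19}. The proofs use that the hull lies inside $K$, and that it misses a cap only if the cap is empty. Both facts fail for noisy data. As far as we know, it has been open whether \eqref{eq.erm} is rate optimal in Hausdorff distance. In related problems, least squares over all convex sets is suboptimal once the dimension is large enough \cite{KRG20}. There is also a computational obstacle: for $d\geq3$, solving \eqref{eq.erm} is NP-hard \cite{ALP22}.

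We resolve both issues. For $x\in K$, let
\begin{align}\label{eq.depth}
v(x):=\inf\big\{\mu(K\cap H): H\text{ a closed halfspace containing }x\big\}
\end{align}
be the depth of $x$. Under a doubling condition on $\mu$, we prove that
\begin{align}\label{eq.informal}
x\in\hK\subseteq 2K-x\quad\text{with probability at least }1-Ce^{-cnv(x)}.
\end{align}
The set $2K-x$ is $K$ dilated by the factor two about $x$. If $x$ is close to a supporting hyperplane of $K$, then \eqref{eq.informal} confines $\hK$ near this hyperplane from both sides. The constants do not depend on the shape of $K$, and the exponent has the same order as in the problem of testing whether one cap has been removed.

From \eqref{eq.informal} we obtain a Hausdorff rate for every individual convex body. No estimator has a faster rate, even if it is told the body up to the removal of a single cap. For uniform design, the rate is at most $n^{-1/d}$, without a logarithm, over all bodies containing a ball of fixed radius. Under a rolling ball condition it is at most $(\log n/n)^{2/(d+1)}$. Both rates are minimax.

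The proof shows that a set violating \eqref{eq.informal} can be improved by cutting it with a halfspace or by adding one design point. The difficulty is that adding a point to a convex set may change the set far away. We control this effect by an induction from the interior of $K$ towards its boundary. Since only two moves are used, all results hold for every local maximizer of $S$, and a local maximizer can be found in polynomial time.

Section~\ref{sec.main} contains the upper and lower bounds, and Section~\ref{sec.examples} works out examples. The argument is outlined in Section~\ref{sec.strategy}. Section~\ref{sec.appl} treats computation and covariate shift, and Section~\ref{sec.disc} discusses earlier work and open questions. The main theorem is proved in Section~\ref{sec.proof}. All other proofs are in the appendix.

\medskip
\noindent\textit{\textbf{Notation:}} A convex body is a compact convex set with non-empty interior. We write $E(x,r)$ for the closed Euclidean ball, $h_G(u)=\max_{x\in G}\langle u,x\rangle$ for the support function and $\omega(G)$ for the minimal width of $G$. Directions $u$ are unit vectors. Thus $d_H(G,G')=\sup_u|h_G(u)-h_{G'}(u)|$, with $h_\emptyset:=-\infty$. The contraction of $G$ about $z$ with ratio $\lambda$ is $z+\lambda(G-z)$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on the parameters $(d,D,\gamma,M)$ introduced below. They may change from line to line. Probabilities of exceptional events are outer probabilities.

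\section{Main results}\label{sec.main}

We work in a model that contains both examples from the introduction. The pairs $(X_i,Y_i)\in\Omega\times\R$ are i.i.d.\ with $X_i\sim\mu$. For some $\gamma>0$ and $M<\infty$, the regression function $f(x)=\EE[Y_1|X_1=x]$ and the noise satisfy
\begin{align}\label{eq.model}
f\geq\gamma\ \text{ on }K,\qquad f\leq-\gamma\ \text{ on }\Omega\setminus K,\qquad \EE\big[e^{|Y_1|}\,\big|\,X_1\big]\leq M.
\end{align}
For labels in $\{-1,1\}$ this is Massart's noise condition \cite{MN06}. No regularity of $f$ is required.

\begin{definition}\label{def.doubling}
A distribution $\mu$ on $\Omega$ is $D$-doubling if it has a Lebesgue density and
\begin{align}\label{eq.DP}
\mu(F)\leq D\,\mu\Big(\frac{F+z}{2}\Big)\quad\text{for all compact convex }F\subseteq\Omega\text{ and all }z\in F.\tag{DP}
\end{align}
\end{definition}

\begin{definition}\label{def.local}
A compact convex set $\hK\subseteq\Omega$ is a local maximizer if $S(\hK)\geq S(G)$ for each of the following sets $G$:
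\begin{enumerate}
\item[$(i)$] $G=\conv\{X_{i_0},\dots,X_{i_d}\}$, for any indices $i_0,\dots,i_d$;
\item[$(ii)$] $G=\hK\cap H$, for any closed halfspace $H$;
\item[$(iii)$] $G=\conv(\hK\cup\{X_i\})$, for any index $i$.
\end{enumerate}
\end{definition}

Every solution of \eqref{eq.erm} is a local maximizer. Conditions $(ii)$ and $(iii)$ describe the two moves, and $(i)$ corresponds to a starting point.

\begin{theorem}\label{th.main}
There are constants $C_0,C,c>0$, depending only on $(d,D,\gamma,M)$, with the following property. Assume \eqref{eq.model}, let $\mu$ be $D$-doubling, and let $n\geq3$ and $n\mu(K)\geq C_0\log n$. Then, for every $x\in K$,
\begin{align*}
\PP\Big(x\in\hK\subseteq2K-x\ \text{ for every local maximizer }\hK\Big)\geq1-Ce^{-cnv(x)}.
\end{align*}
\end{theorem}

The size condition only excludes bodies that are too small to be found. A set whose mass is a small multiple of $\log n/n$ cannot be located in model \eqref{eq.image}, see the proof of Theorem~2 in \cite{Bru13}. In all upper bounds below, the assumptions of Theorem~\ref{th.main} are in force and $\hK$ is an arbitrary local maximizer.

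For a direction $u$ and $t>0$, define the cap of height $t$ and the remaining body by
\begin{align*}
\Gamma(u,t):=\{x\in K:\langle u,x\rangle\geq h_K(u)-t\},\qquad K(u,t):=\{x\in K:\langle u,x\rangle\leq h_K(u)-t\}.
\end{align*}

\begin{corollary}\label{cor.support}
For every direction $u$ and every $t>0$,
\begin{align*}
\PP\big(|h_{\hK}(u)-h_K(u)|>t\big)\leq C\exp\big(-cn\mu(\Gamma(u,t))\big).
\end{align*}
\end{corollary}

The local rate in direction $u$ is thus the height $t_n(u)$ at which the cap contains one observation on average, that is, $\mu(\Gamma(u,t_n(u)))=1/n$.

The Hausdorff rate also depends on how many essentially different caps of a given mass there are. For $0<t<\omega(K)$ and $m>0$, let $N(t,m)$ be the largest number of directions $u_1,u_2,\dots$ such that
\begin{align*}
\mu(\Gamma(u_j,t))\leq m\ \text{ for all }j,\qquad d_H\big(K(u_i,t),K(u_j,t)\big)>t/4\ \text{ for all }i\neq j.
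\end{align*}
With $\inf\emptyset=\infty$, set
\begin{align}\label{eq.rho}
\rho_K(\eps):=\inf\Big\{0<t<\omega(K):\ \log\big(1+N(t,m)\big)\leq\frac m\eps\ \text{ for all }m>0\Big\}.
\end{align}

\begin{theorem}\label{th.hausdorff}
There is a constant $b=b(d,D)>0$ such that, for all $\eps>0$ and $\Lambda\geq1$ with $\Lambda\rho_K(\eps)<\omega(K)$,
\begin{align*}
\PP\big(d_H(\hK,K)>\Lambda\rho_K(\eps)\big)\leq C\exp\big(-c\Lambda^bn\eps\big).
\end{align*}
\end{theorem}

For the lower bounds we fix the noise mechanism and write $\PP_G$ for the law of the sample when the true body is $G$. We assume that, for all convex bodies $G,G'\subseteq\Omega$,
\begin{align}\label{eq.KL}
\KL(\PP_G,\PP_{G'})\leq\kappa n\mu(G\triangle G').
\end{align}
This holds in model \eqref{eq.image} with $\kappa=1/(2\sigma^2)$. For labels that are flipped with probability $q\in(0,1/2)$, it holds with $\kappa=(1-2q)\log((1-q)/q)$.

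\begin{theorem}\label{th.lower}
Assume \eqref{eq.KL}. Let $K\subseteq\Omega$ be a convex body and $0<t<\omega(K)$.
\begin{enumerate}
\item[$(i)$] For every direction $u$ and every real-valued estimator $\widetilde h$,
\begin{align*}
\max_{G\in\{K,K(u,t)\}}\PP_G\big(|\widetilde h-h_G(u)|\geq t/2\big)\geq\tfrac14\exp\big(-\kappa n\mu(\Gamma(u,t))\big).
\end{align*}
\item[$(ii)$] If $t<\rho_K(1/(2\kappa n))$, then every set estimator $\widetilde K$ satisfies
\begin{align*}
\sup_{G\in\{K\}\cup\{K(u,t):|u|=1\}}\PP_G\big(d_H(\widetilde K,G)>t/8\big)\geq\tfrac15.
\end{align*}
\end{enumerate}
\end{theorem}

Part $(i)$ matches Corollary~\ref{cor.support} up to constants. To compare part $(ii)$ with Theorem~\ref{th.hausdorff}, put $\rho_n:=\rho_K(1/(2\kappa n))$. The error of $\hK$ at $K$ exceeds $\Lambda\rho_n$ with probability at most $Ce^{-c\Lambda^b/(2\kappa)}$, as long as $\Lambda\rho_n<\omega(K)$. On the other hand, any estimator has error larger than $\rho_n/16$ with probability at least $1/5$, either at $K$ or at $K$ with one cap of height $\rho_n/2$ removed. In this sense $\rho_n$ is the optimal Hausdorff rate at $K$.

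We next specialize to two classes. Let $\mathcal K_r$ consist of the convex bodies in $\Omega$ that contain a ball of radius $r$. Let $\mathcal K_r^{\circ}$ consist of those that are unions of such balls, which is the rolling ball condition.

\begin{corollary}\label{cor.minimax}
Assume \eqref{eq.model}, and let the design density be bounded away from zero and infinity on $\Omega$. Allow constants to depend also on $\Omega$, $r$ and the density bounds. For all sufficiently large $n$ and all $1\leq s\leq\sqrt n$, with probability at least $1-Ce^{-cs}$,
\begin{align*}
d_H(\hK,K)\leq C\Big(\frac sn\Big)^{1/d}\ \text{ if }K\in\mathcal K_r,\qquad
d_H(\hK,K)\leq C\Big(\frac{s\log n}n\Big)^{2/(d+1)}\ \text{ if }K\in\mathcal K_r^\circ.
\end{align*}
If \eqref{eq.KL} holds and $\Omega$ contains a cube of side $4r$, then $n^{-1/d}$ and $(\log n/n)^{2/(d+1)}$ are the minimax rates over $\mathcal K_r$ and $\mathcal K_r^\circ$, respectively.
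\end{corollary}

The estimator uses neither $r$ nor the class to which $K$ belongs. The noiseless case $Y_i=2\cdot\one(X_i\in K)-1$ is included, and there the convex hull of the design points in $K$ solves \eqref{eq.erm}. So the rate $n^{-1/d}$ also holds for random polytopes, in probability and uniformly over $\mathcal K_r$.

\section{The doubling property and examples of local rates}\label{sec.examples}

Condition \eqref{eq.DP} is invariant under affine maps. It is a version of the doubling condition from the regularity theory of the Monge--Amp\`ere equation \cite{Caf91}. By a change of variables, it holds with $D=2^dL$ if the design density $p$ satisfies $p(x)\leq Lp((x+z)/2)$ for all $x,z\in\Omega$. This covers all densities bounded away from zero and infinity. It also covers products of positive powers of non-negative concave functions, which may vanish on the boundary of $\Omega$.

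Some condition on the design is needed. If $\mu$ is concentrated in a sufficiently thin neighbourhood of a sphere, the design points are in convex position with high probability. The ERM then contains every design point with a positive response, wherever that point lies.

\begin{example}[Uniform design]
If $K$ is a ball, then $\mu(\Gamma(u,t))\asymp t^{(d+1)/2}$, and $t_n(u)\asymp n^{-2/(d+1)}$ in every direction. There are polynomially many disjoint caps of this height, which causes the logarithm in Corollary~\ref{cor.minimax}.

Now let $K=[0,\frac12]^d$ and $\Omega=[0,1]^d$. If $u$ has exactly $k$ non-zero coordinates, then $\mu(\Gamma(u,t))\asymp t^k$ as $t\to0$, so $t_n(u)\asymp n^{-1/k}$. In particular, the ERM over all convex sets recovers the position of each facet at the parametric rate $1/n$, in every dimension.
\end{example}

\begin{example}[Design with a low-density region]
Keep the two cubes and let $p(x)=(\alpha+1)x_1^\alpha$ with $\alpha>0$, so that $D=2^{d+\alpha}$. If $u_1\geq0$, we still have $t_n(u)\asymp n^{-1/k}$. If $u_1<0$, the cap lies where the density vanishes, and $t_n(u)\asymp n^{-1/(k+\alpha)}$. The lack of data on one side of $K$ does not slow the estimator down on the other side.
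\end{example}

\section{Proof strategy}\label{sec.strategy}

This section is an informal outline of Section~\ref{sec.proof}. As in \cite{GJW01,SZ24}, we show that an estimator with a large local error could be modified so as to fit the data better. In the Lipschitz regression problem of \cite{SZ24}, the modification is pasted in on a short interval, and there is room for it because the truth has a strictly smaller Lipschitz constant than the class. Here there is no such room. The body $K$ may have facets and edges, and convex sets cannot be pasted together.

The appropriate neighbourhood of a point $x\in\inte K$ is its Macbeath region \cite{Mac52}. We write
\begin{align}\label{eq.macbeath}
B_x:=(K-x)\cap(x-K),\qquad w(x):=\mu(x+B_x).
\end{align}
The region $x+B_x$ is the largest subset of $K$ that is symmetric about $x$, and $w(x)\geq cv(x)$. Place the origin at $x$ and measure distances in the norm with unit ball $B_x$. Suppose that $\hK$ is already known to contain the points of a large ball $RB_x$ at which $w$ is a good deal larger than $w(x)$.

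\emph{Cutting.} Assume that $\hK$ is not contained in $(1+\delta)K$. A hyperplane then cuts off a convex part of $\hK$ that is disjoint from $K$. Since $\hK$ contains the deeper points, this part has mass at least of order $w(x)$. Its score is negative with probability $1-Ce^{-cnw(x)}$, so removing it increases $S$. Hence $\hK\subseteq(1+\delta)K$, for a constant $\delta$ as small as we like.

\emph{Adding a point.} Assume that $x\notin\hK$. We add a design point near $x$ and take the convex hull. This gains a fixed fraction of the Macbeath region. The added set stays inside $RB_x$, because a long segment in $(1+\delta)K$ that starts near $x$ must pass through one of the deeper points, and these are already in $\hK$. The part added outside $K$ lies in a shell of relative thickness $\delta$. For small $\delta$ the gain dominates, and again $S$ increases.

\emph{Induction.} By convexity, it is enough to know that $\hK$ contains $N_0$ fixed points $y$ with $w(y)\geq2w(x)$, where $N_0$ is a constant. Let $\pi(m)$ be the largest failure probability among points with $w(x)\geq m$. Then
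\begin{align*}
\pi(m)\leq N_0\,\pi(2m)+Ce^{-cnm}.
\end{align*}
After $k$ steps there are $N_0^k$ points, each contributing a probability of order $e^{-cn2^km}$. The series is dominated by its first term. This is why no logarithm appears.

\section{Applications to computation and covariate shift}\label{sec.appl}

\subsection{An optimal estimator in polynomial time}

Replace each $Y_i$ by $\lfloor Y_i+U_i\rfloor$, where the $U_i$ are independent and uniform on $[0,1)$. Integer labels are not changed by this. The regression function remains the same, so \eqref{eq.model} holds with $eM$ in place of $M$. Let $S$ now denote the score of the rounded data.

Start from a set $G=\conv\{X_{i_0},\dots,X_{i_d}\}$ with the largest score. As long as one of the sets
\begin{align*}
\conv(G\cup\{X_i\}),\qquad\conv\big(\{X_1,\dots,X_n\}\cap G\cap H\big)
\end{align*}
has a strictly larger score, where $i$ is an index and $H$ a closed halfspace, replace $G$ by such a set.

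\begin{theorem}\label{th.algorithm}
For fixed $d$, this procedure stops at a local maximizer after an expected number $O(n^{d+2})$ of arithmetic operations. Its output satisfies all upper bounds of Section~\ref{sec.main}.
\end{theorem}

The procedure does not use $\mu$, $\gamma$ or $M$, and the improving moves may be chosen in any order.

\subsection{Prediction under a different design}

Suppose that $\hK$ is used to classify points drawn from a target distribution $Q$. A bound on $\mu(\hK\triangle K)$ gives no information if $Q$ is singular with respect to $\mu$, but Theorem~\ref{th.main} still does. Extend the depth to $y\notin K$ by
\begin{align*}
v(y):=\sup\{v(x):x\in K,\ (x+y)/2\notin K\}.
\end{align*}

\begin{corollary}\label{cor.shift}
For every measurable choice of a local maximizer and every distribution $Q$ on $\Omega$,
\begin{align*}
\EE\big[Q(\hK\triangle K)\big]\leq C\int e^{-cnv(y)}\,dQ(y).
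\end{align*}
\end{corollary}

For example, if $\mu$ is uniform and $K$ is a ball, then $v(y)$ is at least of order $\dist(y,\partial K)^{(d+1)/2}$. If $Q$ is uniform on a line segment through the centre, the prediction error is therefore $O(n^{-2/(d+1)})$, just as for $Q=\mu$.

\section{Discussion}\label{sec.disc}

\subsection{A brief review of convex set estimation}

The minimax theory of the image model is developed in \cite{KT93}, largely for boundary fragments of given smoothness. For convex sets and Nikodym loss, \cite{MT95} maximizes the likelihood over a net, \cite{Bru13} uses polytopes and adapts to the number of vertices, and \cite{Han21} treats the unrestricted ERM. Convex density level sets are studied in \cite{Har87,Pol95,Tsy97}. For level sets without a convexity constraint, \cite{SSN09} gives histogram estimators whose Hausdorff rate at a jump is $(\log n/n)^{1/d}$. The survey \cite{Bru18} stresses that the Nikodym and Hausdorff losses call for different techniques. Bounds at an individual body, in the different model of noisy support function measurements in the plane, appear in \cite{CGW18}.

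\subsection{Related work on random polytopes}

For noiseless data, \cite{KT94} studies the minimax Hausdorff risk in the plane. In general dimension, \cite{DW96} gives the almost sure rates quoted in the introduction. If all caps of height $t$ have mass at least of order $t^\beta$, \cite{Bru19} proves deviation inequalities at the rate $(\log n/n)^{1/\beta}$, and also proves minimax optimality under a rolling ball condition. For a fixed polytope the order is $n^{-1/d}$ \cite{Bar89}. A recent overview is in \cite{PSSW24}.

Macbeath regions and their comparison with caps go back to \cite{Mac52,ELR70}. They were brought to random polytopes by \cite{BL88}. Lemma~\ref{lem.geometry}$(i)$ below is a form of this classical comparison. The step in our induction that passes from a bad point to a nearby one with twice the value resembles the doubling lemma of \cite{PQS07}.

\subsection{Extensions and open problems}

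We have not tracked the dependence of the constants on $d$ and on the noise level, and we make no optimality claim when $\gamma\to0$ or $d\to\infty$. The proof also uses that $f$ jumps at $\partial K$. If $f$ vanishes continuously there, the loss in the thin shell has to be compared with a much smaller gain. Other natural questions are whether the exponent $d+2$ in Theorem~\ref{th.algorithm} can be reduced, and what replaces the cap mass when the design is a regular grid.

\section{Proof of the local bound}\label{sec.proof}

We use three standard facts, see \cite{Sch14}. By John's theorem, each convex body $W$ satisfies $E(0,1)\subseteq W\subseteq E(0,d)$ in suitable affine coordinates, which we call John coordinates. If $z$ is the centroid of $W$, then $z-W\subseteq d(W-z)$. Finally, for non-empty compact convex sets, $F+G\subseteq F'+G$ implies $F\subseteq F'$. We refer to this as cancellation.

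\subsection*{Preliminary: doubling measures}

Let $a:=\log_2D$. Iterating \eqref{eq.DP} gives, for compact convex $F\subseteq\Omega$, $z\in F$ and $0<\lambda\leq1$,
\begin{align}\label{eq.contract}
\mu\big(z+\lambda(F-z)\big)\geq D^{-1}\lambda^a\mu(F).
\end{align}
In particular, every convex body in $\Omega$ has positive mass. Part $(i)$ of the next lemma is the usual porosity argument for doubling measures.

\begin{lemma}\label{lem.doubling}
There is $b=b(d,D)>0$ such that the following holds, with constants depending only on $(d,D)$.
\begin{enumerate}
\item[$(i)$] Let $W\subseteq\Omega$ be a convex body and $F\subset\R^d$ a non-empty compact convex set. In John coordinates for $W$, and for all $\theta>0$,
\begin{align*}
\mu\big(\{x\in W:\dist(x,\partial F)\leq\theta\}\big)\leq C\theta^b\mu(W).
\end{align*}
\item[$(ii)$] If $F\subseteq W\subseteq\Omega$ are convex bodies, then $F$ contains a translate of $c\,(\mu(F)/\mu(W))^{1/b}(W-W)$.
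\item[$(iii)$] If $F\subseteq\Omega$ is compact and convex, $z\in F$ and $0<\theta\leq1$, then
\begin{align*}
\mu\big((z+(1+\theta)(F-z))\setminus F\big)\leq C\theta^b\mu(F).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Denote the set by $T(\theta)$ and its mass by $g(\theta)$. Every ball of radius $s$ contains a ball of radius $s/4$ whose interior misses $\partial F$. This is clear if the concentric ball of radius $s/2$ lies in $F$. Otherwise that ball contains a point $y\notin F$. We then take a hyperplane through $y$ that misses $F$, and the ball of radius $s/4$ tangent to it at $y$ on the side away from $F$.

Let $\theta\leq1$ and $x\in T(\theta)$. The set $W\cap E(x,\theta)$ contains the contraction of $W$ about $x$ with ratio $\theta/(2d)$, and hence a ball of radius $\theta/(2d)$. By the previous paragraph, it contains a ball $A_x$ of radius $\theta/(16d)$ at distance at least $\theta/(16d)$ from $\partial F$. Thus
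\begin{align*}
A_x\subseteq T(2\theta)\setminus T(\theta/(32d)).
\end{align*}
The contraction of $W\cap E(x,2\theta)$ about the centre of $A_x$ with ratio $1/(48d)$ lies in $A_x$. By \eqref{eq.contract}, $\mu(W\cap E(x,2\theta))\leq C\mu(A_x)$.

Take a maximal family of points $x_j\in T(\theta)$ with mutual distances larger than $2\theta$. The balls $E(x_j,2\theta)$ cover $T(\theta)$, and the $A_{x_j}$ are disjoint. Therefore
\begin{align*}
g(\theta/(32d))\leq g(\theta)\leq C\big[g(2\theta)-g(\theta/(32d))\big].
\end{align*}
So $g(\tau/(64d))\leq\frac C{1+C}g(\tau)$ for all $\tau\leq2$. Iterating this and using $g\leq\mu(W)$ proves $(i)$.

$(ii)$ Let $r$ be the inradius of $F$ in John coordinates for $W$. Then $F\subseteq T(r)$, so $r\geq c(\mu(F)/\mu(W))^{1/b}$ by $(i)$. It remains to note that $W-W\subseteq E(0,2d)$.

$(iii)$ If $F$ has empty interior, both sides vanish. Otherwise let $W:=\Omega\cap(z+(1+\theta)(F-z))$. Since $(W+z)/2\subseteq F$, we have $\mu(W)\leq D\mu(F)$. For $x\in W\setminus F$, the point $z+(x-z)/(1+\theta)$ lies in $F$. In John coordinates for $W$, its distance from $x$ is at most $2d\theta$. Now apply $(i)$.
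\end{proof}

\subsection*{Preliminary: concentration of the score}

For Borel sets $A$, put $Z(A):=S(A)-n\int_Af\,d\mu$. This set function is additive, and $|f|\leq M$ by \eqref{eq.model}.

\begin{lemma}\label{lem.conc}
Let $0<\eta\leq1$. With constants $C_\eta,c_\eta$ that depend also on $\eta$, the following holds.
\begin{enumerate}
\item[$(i)$] Let $G\subseteq\Omega$ be a convex body. With probability at least $1-C_\eta e^{-c_\eta n\mu(G)}$,
\begin{align*}
|Z(F)|\leq\eta n\mu(\conv(F\cup G))\quad\text{for all compact convex }F\subseteq\Omega.
\end{align*}
\item[$(ii)$] Let $n\geq3$ and $n\mu(K)\geq C_\eta\log n$. With probability at least $1-C_\eta e^{-c_\eta n\mu(K)}$,
\begin{align*}
|Z(F)|\leq\eta n\mu(F\cup K)\quad\text{for all compact convex }F\subseteq\Omega.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof all constants may depend on $\eta$. We first show that, for every convex body $W\subseteq\Omega$ and every $V>0$,
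\begin{align}\label{eq.onescale}
\PP\Big(\sup_{F\subseteq W,\ \mu(F)\leq V}|Z(F)|>\frac{\eta nV}2\Big)\leq C\Big(1+\frac{\mu(W)}V\Big)^{C}e^{-cnV},
\end{align}
where $F$ ranges over non-empty compact convex sets.

Fix $0<\zeta\leq1$. In John coordinates for $F$ within its affine hull, with origin $z$, let $P$ be the convex hull of a maximal $(\zeta/2)$-separated subset of $F$. It has at most $k=k(\zeta,d)$ vertices, and $F\subseteq P+\frac\zeta2(F-z)$. Cancellation gives $(1-\zeta/2)(F-z)\subseteq P-z$. Hence $z\in P$ and
\begin{align*}
P\subseteq F\subseteq P':=z+(1+\zeta)(P-z).
\end{align*}
By Lemma~\ref{lem.doubling}$(iii)$, $\mu(P'\setminus P)\leq C\zeta^bV$.

Now use John coordinates for $W$, so that $P'\subseteq E(0,3d)$. For $0<\theta\leq1$, fix a $\theta$-net of $E(0,3d)$ with at most $(7d/\theta)^d$ points. Moving the vertices of $P$ and $P'$ to the net gives polytopes $P_\theta$ and $P'_\theta$ within Hausdorff distance $\theta$ of them. Set
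\begin{align*}
L:=\{x:E(x,\theta)\subseteq P_\theta\},\qquad U:=W\cap(P'_\theta+E(0,\theta)).
\end{align*}
By cancellation, $L\subseteq F\subseteq U$. Each point of $U\setminus L$ lies in $P'\setminus P$, or within distance $\theta$ of $\partial P_\theta$ or of $\partial P'_\theta$. By Lemma~\ref{lem.doubling}$(i)$,
\begin{align*}
\mu(U\setminus L)\leq C\zeta^bV+C\theta^b\mu(W)\leq\frac{\eta V}{8M},
\end{align*}
if $\zeta$ is a small constant and $\theta=c(1+\mu(W)/V)^{-1/b}$.

The pairs $(L,U)$ arising in this way form a deterministic family with at most $(7d/\theta)^{2kd}$ members. Writing $S^+(A):=\sum_i|Y_i|\one(X_i\in A)$, we have
\begin{align*}
|Z(F)|\leq|Z(L)|+\big|S^+(U\setminus L)-\EE S^+(U\setminus L)\big|+2nM\mu(U\setminus L).
\end{align*}
The last term is at most $\eta nV/4$. If $\mu(A)\leq V$, then $\EE|Y_1\one(X_1\in A)|^j\leq j!MV$ for all $j\geq1$. By Bernstein's inequality \cite[Theorem~2.10]{BLM13}, each of the first two terms exceeds $\eta nV/8$ with probability at most $2e^{-cnV}$. A union bound proves \eqref{eq.onescale}.

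$(i)$ We may assume $n\mu(G)\geq1$. Given $F$, put $F':=\conv(F\cup G)$ and choose $j\geq1$ with $2^{j-1}\mu(G)\leq\mu(F')<2^j\mu(G)$. Lemma~\ref{lem.doubling}$(ii)$ gives $F'-F'\subseteq C2^{j/b}(G-G)$. With $z$ the centroid of $G$, it follows that
\begin{align*}
F\subseteq W_j:=\Omega\cap\big(z+C2^{j/b}(G-z)\big).
\end{align*}
By \eqref{eq.contract}, $\mu(W_j)\leq C2^{aj/b}\mu(G)$. Apply \eqref{eq.onescale} with $W=W_j$ and $V=2^j\mu(G)$. The exceptional probabilities sum to at most
\begin{align*}
\sum_{j\geq1}C2^{Cj}e^{-cn2^j\mu(G)}\leq Ce^{-cn\mu(G)}.
\end{align*}

$(ii)$ Apply \eqref{eq.onescale} with $W=\Omega$ and $V=2^j\mu(K)$ for $j\geq1$, and sum. The factor $(1+1/V)^C\leq n^{2C}$ is absorbed by the exponential, because $n\mu(K)\geq C_\eta\log n$.
\end{proof}

\subsection*{Construction of the local perturbations}

In the next two lemmas we fix $x\in\inte K$ and move the origin to $x$. With the notation of \eqref{eq.macbeath}, we abbreviate $B:=B_x=K\cap(-K)$ and $w:=w(x)=\mu(B)$. Let $\|\cdot\|$ be the norm with unit ball $B$.

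\begin{lemma}\label{lem.geometry}
There are constants $R\geq2$, $N_0$ and $C$, depending only on $(d,D)$, such that:
\begin{enumerate}
\item[$(i)$] $v(x)\leq Cw$.
\item[$(ii)$] There is a set $\mN(x)\subset\inte K$ of at most $N_0$ points, each with $w(y)\geq2w$, whose convex hull contains
\begin{align*}
\mY:=\Big\{\frac{z+q}2:\ \|z\|\leq\frac34,\ q\in K,\ \frac R2\leq\|q\|\leq R\Big\}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $K^*:=\{\xi:\langle\xi,y\rangle\leq1\text{ for all }y\in K\}$ be the polar body and $\xi_0$ its centroid. Take $y\in K$ with $\langle\xi_0,y\rangle\geq0$. Then $\langle\xi-\xi_0,y\rangle\leq1$ for all $\xi\in K^*$. Since $\xi_0-K^*\subseteq d(K^*-\xi_0)$, we get
\begin{align*}
\langle\xi,-y\rangle\leq\langle\xi_0-\xi,y\rangle\leq d\quad\text{for all }\xi\in K^*.
\end{align*}
Hence $-y/d\in K$, and so $y\in dB$. Thus $K\cap H\subseteq dB$ for some closed halfspace $H$ containing the origin. By \eqref{eq.contract}, $\mu(K\cap H)\leq Dd^aw$.

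$(ii)$ Let $y=(z+q)/2$ with $\|z\|\leq7/8$, $q\in K$ and $\|q\|\geq R/2$. From $z+B/8\subseteq K$ we get $y+B/16\subseteq K$. So $y\in\inte K$ and $B\subseteq16B_y$. Also $q-y=(q-z)/2\in B_y$, and every $e\in B$ satisfies
\begin{align*}
e-y=(e-z)-\frac{q-z}2\in2B+B_y\subseteq33B_y.
\end{align*}
Consequently, the contraction of $F:=\conv(B\cup\{q\})$ about $y\in F$ with ratio $1/33$ lies in $y+B_y$. By \eqref{eq.contract}, $w(y)\geq c\mu(F)$.

Since $\pm q\in F-F$, Lemma~\ref{lem.doubling}$(ii)$ applied to $B\subseteq F$ gives $c(w/\mu(F))^{1/b}\|q\|\leq1$. Therefore $w(y)\geq cR^bw$. We fix $R\geq2$ so large that this is at least $2w$.

All points of $\mY+B/16$ have the form just considered, and they lie in $RB$. Let $\mN(x)$ be a maximal subset of $\mY+B/16$ with mutual $\|\cdot\|$-distances larger than $1/16$. It has at most $N_0:=(1+32R)^d$ points, and it is empty if $\mY$ is. Otherwise $\mY+B/16\subseteq\conv\mN(x)+B/16$, and cancellation shows that each point of $\mY$ lies in $\conv\mN(x)$.
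\end{proof}

The following lemma is deterministic.

\begin{lemma}\label{lem.perturb}
There is $\eta=\eta(d,D,\gamma,M)>0$ with the following property. Suppose that, for all compact convex $F\subseteq\Omega$,
\begin{align}
|Z(F)|&\leq\eta n\mu(\conv(F\cup B)),\label{eq.U1}\\
|Z(F)|&\leq\eta n\mu(F\cup K).\label{eq.U2}
\end{align}
Then every local maximizer $\hK$ that contains $\mN(x)$ satisfies $0\in\hK\subseteq2K$.
\end{lemma}

\begin{proof}
By convexity, $\mY\subseteq\hK$. We choose a constant $r$, then a constant $\delta$, and finally $\eta$. The constants $c,C,c_j,C_j$ in this proof do not depend on $\delta$ or $\eta$. Two consequences of \eqref{eq.contract} will be used repeatedly:
\begin{align}\label{eq.masses}
\mu(\Omega\cap RB)\leq Cw,\qquad\mu(y+sB)\geq D^{-1}(s/2)^aw\quad\text{if }y+sB\subseteq B.
\end{align}
Put $s_0:=1/(4d^2)$. Since $B\subseteq K$, \eqref{eq.U1} and \eqref{eq.masses} show that, for small $\eta$,
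\begin{align}\label{eq.positive}
S(F)\geq c_1nw\quad\text{for every compact convex }F\subseteq B\text{ containing a translate of }s_0B.
\end{align}
In particular, every such $F$ contains a design point.

\medskip
\noindent\textit{Step 1: There are a constant $0<r\leq1/2$ and a point $o\in RB$ with $o+rB\subseteq\hK$.}

If $K$ contains a point $q$ of norm $R/2$, then $q/2+\frac38B\subseteq\mY\subseteq\hK$.

Otherwise $K\subseteq RB$, so $\mu(K)\leq Cw$. Choose linear coordinates with $E(0,1)\subseteq B\subseteq E(0,d)$, and take a regular simplex inscribed in $E(0,1/2)$. Its inradius is $1/(2d)$. By \eqref{eq.positive}, there is a design point within Euclidean distance $1/(4d)$ of each vertex. The convex hull $T$ of these $d+1$ points satisfies $s_0B\subseteq E(0,1/(4d))\subseteq T\subseteq B$. Definition~\ref{def.local}$(i)$ and \eqref{eq.positive} give $S(\hK)\geq S(T)\geq c_2n\mu(K)$. On the other hand, by \eqref{eq.U2},
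\begin{align*}
\frac{S(\hK)}n\leq M\mu(\hK\cap K)-\gamma\mu(\hK\setminus K)+\eta\big(\mu(\hK\setminus K)+\mu(K)\big).
\end{align*}
For $\eta\leq\min(\gamma,c_2/2)$ we obtain $\mu(\hK\cap K)\geq c_2\mu(K)/(2M)$. By Lemma~\ref{lem.doubling}$(ii)$, the set $\hK\cap K\subseteq RB$ contains a translate of $r(K-K)\supseteq rB$, for a constant $r$.

\medskip
\noindent\textit{Step 2: If $0<\delta\leq1$ and $\eta$ is small in terms of $\delta$, then $\hK\subseteq(1+\delta)K$.}

Suppose not. Then there are $p\in\hK$ and a linear function $\ell$ with $\max_K\ell=1$ and $\ell(p)>1+\delta$. Note that $|\ell|\leq1$ on $B$. Choose $\tau\in(1,1+\delta/2)$ such that no design point lies on $\{\ell=\tau\}$, and set
\begin{align*}
F:=\hK\cap\{\ell\geq\tau\},\qquad F':=\hK\cap\{\ell\geq-R-1\}.
\end{align*}
Then $F$ is disjoint from $K$, and $F'$ contains both $F$ and $o+rB$. For $\lambda:=\delta/(2R+6)$ and $y\in F'$,
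\begin{align*}
\ell(p+\lambda(y-p))\geq(1-\lambda)(1+\delta)-\lambda(R+1)\geq1+\delta/2.
\end{align*}
So the contraction of $F'$ about $p$ with ratio $\lambda$ lies in $F$. Moreover, the contraction of $\conv(F'\cup B)$ about $o$ with ratio $r/(R+1)$ lies in $F'$. Applying \eqref{eq.contract} twice yields
\begin{align*}
0<\mu(\conv(F\cup B))\leq C\mu(F')\leq C\delta^{-a}\mu(F).
\end{align*}
By \eqref{eq.U1}, $S(F)\leq(-\gamma+C\delta^{-a}\eta)\,n\mu(F)<0$ for small $\eta$. But then
\begin{align*}
S(\hK\cap\{\ell\leq\tau\})=S(\hK)-S(F)>S(\hK),
\end{align*}
which contradicts Definition~\ref{def.local}$(ii)$.

\medskip
\noindent\textit{Step 3: $0\in\hK$.}

Let $\delta\leq1/(4R)$, and suppose that $0\notin\hK$. There is a linear function $\ell$ that is negative on $\hK$ and has maximum $1$ on $B$, attained at $e$, say. By \eqref{eq.positive}, the set $\frac38e+\frac18B$ contains a design point $z$. It satisfies $\|z\|\leq1/2$ and $\ell(z)\geq1/4$. Put
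\begin{align*}
G:=\conv(\hK\cup\{z\}),\qquad A:=G\setminus\hK.
\end{align*}
By Step 2, $G\subseteq(1+\delta)K$. We show that $S(A)>0$, which contradicts Definition~\ref{def.local}$(iii)$.

\emph{The added set is local.} We claim that $A\subseteq RB$. Suppose that $p\in A$ and $\|p\|>R$. The point $p$ lies on a segment from $z$ to a point of $\hK$. As $\hK$ is convex and $p\notin\hK$, the segment $[z,p]$ is disjoint from $\hK$. Choose $p_0\in[z,p]$ with $\|p_0\|=R$, and let $q:=p_0/(1+\delta)$. Then $q\in K$, $R/2\leq\|q\|\leq R$ and $\|p_0-q\|\leq1/4$. Hence
\begin{align*}
\frac{z+p_0}2=\frac{(z+p_0-q)+q}2\in\mY\subseteq\hK.
\end{align*}
This point lies on $[z,p]$, a contradiction.

\emph{Gain.} Contract $o+rB$ about $z$ with ratio $\lambda:=1/(8(R+1))$. The result is a translate of $\lambda rB$ that lies in $G$ and in $z+B/8\subseteq B\subseteq K$. On $z+B/8$ we have $\ell\geq1/8$, so this translate is disjoint from $\hK$. By \eqref{eq.masses},
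\begin{align*}
\mu(A\cap K)\geq c_3w.
\end{align*}

\emph{Loss.} With $F_0:=K\cap RB$, we have $A\subseteq(1+\delta)K\cap RB\subseteq(1+\delta)F_0$. Lemma~\ref{lem.doubling}$(iii)$ and \eqref{eq.masses} give
\begin{align*}
\mu(A\setminus K)\leq C\delta^b\mu(F_0)\leq C_4\delta^bw.
\end{align*}

\emph{Noise.} Since $A\subseteq RB$, we have $Z(A)=Z(G\cap RB)-Z(\hK\cap RB)$. By \eqref{eq.U1} and \eqref{eq.masses}, $|Z(A)|\leq C_5\eta nw$.

Combining the three bounds,
\begin{align*}
S(A)\geq nw\big(\gamma c_3-MC_4\delta^b-C_5\eta\big).
\end{align*}
Fix $\delta\leq1/(4R)$ with $MC_4\delta^b\leq\gamma c_3/3$. Then fix $\eta$ so small that $C_5\eta\leq\gamma c_3/3$ and all earlier requirements hold. Now $S(A)>0$, which proves $0\in\hK$. Finally, $\hK\subseteq(1+\delta)K\subseteq2K$ by Step 2.
\end{proof}

\subsection*{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th.main}]
If $x\in\partial K$, then $v(x)=0$ and there is nothing to prove. For $x\in\inte K$, let $\mathcal E(x)$ be the event that some local maximizer violates $x\in\hK\subseteq2K-x$. Take $\eta$ from Lemma~\ref{lem.perturb}, and let $C_0$ be the constant $C_\eta$ of Lemma~\ref{lem.conc}$(ii)$.

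Apply Lemma~\ref{lem.conc} with $G=x+B_x$. Since $w(x)\leq\mu(K)$, the conditions \eqref{eq.U1} and \eqref{eq.U2} hold outside an event of probability at most $Ce^{-cnw(x)}$. If in addition none of the events $\mathcal E(y)$, $y\in\mN(x)$, occurs, then every local maximizer contains $\mN(x)$. By Lemma~\ref{lem.perturb}, $\mathcal E(x)$ then does not occur either. As $\mN(x)$ is deterministic,
\begin{align*}
\PP(\mathcal E(x))\leq\sum_{y\in\mN(x)}\PP(\mathcal E(y))+Ce^{-cnw(x)}.
\end{align*}
Define $\pi(m):=\sup\{\PP(\mathcal E(x)):x\in\inte K,\ w(x)\geq m\}$, with $\sup\emptyset=0$. Lemma~\ref{lem.geometry}$(ii)$ gives $\pi(m)\leq N_0\pi(2m)+Ce^{-cnm}$, and $\pi(m)=0$ for $m>1$. For $nm\geq1$, it follows that
\begin{align*}
\pi(m)\leq C\sum_{k\geq0}N_0^ke^{-cn2^km}\leq Ce^{-cnm}\sum_{k\geq0}N_0^ke^{-c(2^k-1)}\leq C'e^{-cnm}.
\end{align*}
For $nm<1$ the same bound holds after enlarging $C'$. Take $m=w(x)$ and use Lemma~\ref{lem.geometry}$(i)$.
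\end{proof}

\appendix

\section{Proofs for the upper bounds in Section~\ref{sec.main}}

By the centerpoint theorem \cite{Rad46}, each convex body $F\subseteq K$ contains a point $x$ such that $\mu(F\cap H)\geq\mu(F)/(d+1)$ for all closed halfspaces $H\ni x$. Such a centerpoint satisfies
\begin{align}\label{eq.center}
v(x)\geq\mu(F)/(d+1).
\end{align}
Write $\varphi_u(x):=h_K(u)-\langle u,x\rangle$. This function is affine and non-negative on $K$. Comparing support functions shows that
\begin{align}\label{eq.sandwich}
x\in\hK\subseteq2K-x\quad\Longrightarrow\quad|h_{\hK}(u)-h_K(u)|\leq\varphi_u(x)\ \text{ for all }u.
\end{align}

\begin{proof}[Proof of Corollary~\ref{cor.support}]
Apply Theorem~\ref{th.main} to a centerpoint of $\Gamma(u,t)$, and use \eqref{eq.center} and \eqref{eq.sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.hausdorff}]
Let $t$ belong to the set in \eqref{eq.rho} and satisfy $\Lambda t<\omega(K)$. It is enough to prove the bound with $t$ in place of $\rho_K(\eps)$, since we may then let $t$ decrease to $\rho_K(\eps)$.

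For $k\geq1$, let $U_k$ be the set of directions with $(k-1)\eps<\mu(\Gamma(u,t))\leq k\eps$. For every $u$ we have $N(t,\mu(\Gamma(u,t)))\geq1$, and hence $\mu(\Gamma(u,t))\geq\eps\log2$. Therefore $\mu(\Gamma(u,t))\geq k\eps/2$ on $U_k$. Choose a maximal subset $U_k'\subseteq U_k$ for which the bodies $K(u',t)$ have mutual Hausdorff distances larger than $t/4$. It has at most $N(t,k\eps)\leq e^k$ elements.

For $u'\in U_k'$, let $x(u')$ be a centerpoint of $\Gamma(u',\Lambda t/2)$. The caps $\Gamma(u',t)\subseteq\Gamma(u',\Lambda t)$ have widths $t$ and $\Lambda t$ in direction $u'$. So Lemma~\ref{lem.doubling}$(ii)$ gives $\mu(\Gamma(u',\Lambda t))\geq c\Lambda^b\mu(\Gamma(u',t))$. By \eqref{eq.DP}, halving the height of a cap reduces its mass by at most the factor $D$. With \eqref{eq.center} we obtain
\begin{align}\label{eq.deep}
v(x(u'))\geq c\Lambda^bk\eps.
\end{align}

Now let $u\in U_k$. There is $u'\in U_k'$ with $d_H(K(u,t),K(u',t))\leq t/4$. Points of $\Gamma(u',t/2)$ have distance at least $t/2$ from $K(u',t)$, so they are not in $K(u,t)$. Thus $\Gamma(u',t/2)\subseteq\Gamma(u,t)$. Pick $z\in K$ with $\varphi_{u'}(z)=0$. The point $y:=z+(x(u')-z)/\Lambda$ lies in $\Gamma(u',t/2)$, and therefore
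\begin{align*}
\varphi_u(x(u'))\leq\Lambda\varphi_u(y)\leq\Lambda t.
\end{align*}
By \eqref{eq.sandwich}, $d_H(\hK,K)\leq\Lambda t$ as soon as the conclusion of Theorem~\ref{th.main} holds at all points $x(u')$. By \eqref{eq.deep}, this fails with probability at most $\sum_{k\geq1}Ce^k\exp(-ck\Lambda^bn\eps)$. If $c\Lambda^bn\eps\geq2$, the sum has the required form. Otherwise the claim is trivial for large $C$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Corollary~\ref{cor.minimax}]
The design is doubling by Section~\ref{sec.examples}, and $n\mu(K)\geq C_0\log n$ on $\mathcal K_r$ for large $n$. Let $L$ be the diameter of $\Omega$. Choose the origin so that $E(0,r)\subseteq K$, and let $t\leq r/2$.

Take $z\in K$ with $\varphi_u(z)=0$. The cap $\Gamma(u,t)$ contains $z+(t/L)(K-z)$, and so it contains a ball of radius $rt/L$. Taking the convex hull of this ball with a farthest point of the cap gives
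\begin{align}\label{eq.capmass}
\mu(\Gamma(u,t))\geq ct^{d-1}\operatorname{diam}\Gamma(u,t)\geq ct^d.
\end{align}

Put $\theta:=r/(8L)$. Suppose that $\Gamma(u,t)$ and $\Gamma(u',t)$ have diameter at most $\Delta$, and that $|u-u'|\leq\theta t/\Delta$. For $x\in K(u,t)$, the point $z+t(x-z)/\varphi_u(x)$ lies in $\Gamma(u,t)$. Hence $|x-z|\leq\Delta\varphi_u(x)/t$, and
\begin{align*}
\varphi_{u'}(x)\geq\langle u',z-x\rangle\geq\varphi_u(x)-|u-u'|\,|x-z|\geq(1-\theta)t.
\end{align*}
With $\lambda:=t/(4L)$ and $h_K(u')\geq r$, we get
\begin{align*}
\varphi_{u'}((1-\lambda)x)\geq(1-\lambda)(1-\theta)t+\lambda r\geq(1-\theta)t+\lambda r/2=t.
\end{align*}
So $x$ is within distance $t/4$ of $K(u',t)$. By symmetry, $d_H(K(u,t),K(u',t))\leq t/4$. It follows that $N(t,m)\leq(1+C\Delta/t)^d$ if all caps of height $t$ and mass at most $m$ have diameter at most $\Delta$.

By \eqref{eq.capmass}, $N(t,m)=0$ for $m<ct^d$, and otherwise we may take $\Delta=Cm/t^{d-1}$. Thus $\log(1+N(t,m))\leq Cm/t^d$ for all $m$. This gives $\rho_K(\eps)\leq C\eps^{1/d}$ for small $\eps$.

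If $K\in\mathcal K_r^\circ$, each cap of height $t$ contains a cap of the same height of a ball of radius $r$. Then $N(t,m)=0$ for $m<ct^{(d+1)/2}$. Taking $\Delta=L$ gives $N(t,m)\leq(C/t)^d$ for all $m$. Hence $\rho_K(\eps)\leq C(\eps\log(1/\eps))^{2/(d+1)}$ for small $\eps$. In both cases, apply Theorem~\ref{th.hausdorff} with $\eps=s/n$ and $\Lambda=1$.
\end{proof}

\section{Proofs for the lower bounds in Section~\ref{sec.main}}

The following is a variant of Birg\'e's form of Fano's lemma \cite{Bir05}.

\begin{lemma}\label{lem.testing}
Assume \eqref{eq.KL}. Let $N\geq1$, and let $K_0,\dots,K_N\subseteq\Omega$ be convex bodies with mutual Hausdorff distances larger than $2\tau$ and $\mu(K_j\triangle K_0)\leq\log(1+N)/(2\kappa n)$. Then every estimator satisfies $\max_j\PP_{K_j}(d_H(\widetilde K,K_j)>\tau)\geq1/5$.
\end{lemma}

\begin{proof}
The events $A_j:=\{d_H(\widetilde K,K_j)\leq\tau\}$ are disjoint. Suppose that $\PP_{K_j}(A_j)>4/5$ for all $j$. Then $N\PP_{K_0}(A_j)<1/5$ for some $j\geq1$. Apply the inequality $\EE_{K_j}g\leq\KL(\PP_{K_j},\PP_{K_0})+\log\EE_{K_0}e^g$ to $g=\log(1+N)\one_{A_j}$. This gives
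\begin{align*}
\tfrac45\log(1+N)\leq\tfrac12\log(1+N)+\log\tfrac65,
\end{align*}
which is false because $\frac3{10}\log2>\log\frac65$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.lower}]
$(i)$ The support functions of $K$ and $K(u,t)$ differ by $t$ at $u$. By the Bretagnolle--Huber inequality \cite[Chapter~2]{Tsy09}, the two error probabilities of any test between these bodies sum to at least $\frac12\exp(-\KL(\PP_{K(u,t)},\PP_K))$. Now use \eqref{eq.KL}.

$(ii)$ By \eqref{eq.rho}, there is $m>0$ such that $N:=N(t,m)$ satisfies $\log(1+N)>2\kappa nm$. In particular $N\geq1$. Take the directions $u_1,\dots,u_N$ from the definition of $N(t,m)$. Since $d_H(K,K(u_j,t))\geq t$, Lemma~\ref{lem.testing} applies to $K_0=K$ and $K_j=K(u_j,t)$ with $\tau=t/8$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Corollary~\ref{cor.minimax}]
Constants may now depend on $\kappa$. For $\mathcal K_r$, let $K\subseteq\Omega$ be a cube of side $4r$ and $u$ the direction of a main diagonal. For $t\leq r$, both $K$ and $K(u,t)$ belong to $\mathcal K_r$, and $\mu(\Gamma(u,t))\leq Ct^d$. Apply Lemma~\ref{lem.testing} with $N=1$, $t=cn^{-1/d}$ and $\tau=t/3$.

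For $\mathcal K_r^\circ$, choose the origin so that $K_0:=E(0,2r)\subseteq\Omega$. For small $t$, the ball $E(0,r)$ has $N\geq ct^{-(d-1)/2}$ disjoint caps of height $t$, with directions $u_1,\dots,u_N$. Put
\begin{align*}
G_j:=\{x\in E(0,r):\langle u_j,x\rangle\leq r-t\},\qquad K_j:=G_j+E(0,r)\in\mathcal K_r^\circ.
\end{align*}
Since $2G_j\subseteq K_j\subseteq K_0$, we have $\mu(K_j\triangle K_0)\leq Ct^{(d+1)/2}$. Also $h_{K_j}(u_j)=2r-t$, while $h_{K_i}(u_j)=2r$ for $i\neq j$. Let $t=c(\log n/n)^{2/(d+1)}$ with a small $c$. For large $n$ we then have $\log(1+N)\geq\frac14\log n$, and Lemma~\ref{lem.testing} applies with $\tau=t/3$.
\end{proof}

\section{Proofs for Section~\ref{sec.appl}}

\begin{proof}[Proof of Theorem~\ref{th.algorithm}]
The sets $G\cap H$ and $\conv(\{X_1,\dots,X_n\}\cap G\cap H)$ contain the same design points, so they have the same score. The final set therefore satisfies $(ii)$ and $(iii)$ of Definition~\ref{def.local}. It satisfies $(i)$ because the score never decreases.

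The rounded responses are integers, so each move increases the score by at least one. Hence there are at most $\sum_i(|Y_i|+1)$ moves, and this bound has expectation $O(n)$.

The starting set is found by computing $O(n^{d+1})$ scores, each in $O(n)$ operations. Deciding whether a point lies in the convex hull of at most $n$ others is a linear program in fixed dimension, which takes $O(n)$ operations \cite{Meg84}. All additions can thus be checked in $O(n^3)$ operations.

Almost surely the design points are in general position. Halfspaces cut $O(n^d)$ different subsets from them. These are listed by taking the hyperplanes through $d$ design points and assigning those $d$ points to either side. All cuts can thus be checked in $O(n^{d+1})$ operations. Since $d\geq2$, the expected total is $O(n^{d+2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.shift}]
For $y\in K$, Theorem~\ref{th.main} gives $\PP(y\notin\hK)\leq Ce^{-cnv(y)}$. Let $y\notin K$. If $x\in K$ and $(x+y)/2\notin K$, then $y\notin2K-x$, and so $\PP(y\in\hK)\leq Ce^{-cnv(x)}$. Optimize over $x$ and integrate with respect to $Q$.
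\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ALP22} M.~A. Abam, A.~M. Lavasani and D. Pankratov (2022). Maximum weight convex polytope. arXiv:2207.12915.

\bibitem{Bar89} I. B\'ar\'any (1989). Intrinsic volumes and $f$-vectors of random polytopes. \emph{Math. Ann.} 285, 671--699.

\bibitem{BL88} I. B\'ar\'any and D.~G. Larman (1988). Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika} 35, 274--291.

\bibitem{Bir05} L. Birg\'e (2005). A new lower bound for multiple hypothesis testing. \emph{IEEE Trans. Inform. Theory} 51, 1611--1615.

\bibitem{BLM13} S. Boucheron, G. Lugosi and P. Massart (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem{Bru13} V.-E. Brunel (2013). Adaptive estimation of convex polytopes and convex sets from noisy data. \emph{Electron. J. Stat.} 7, 1301--1327. arXiv:1211.3224.

\bibitem{Bru18} V.-E. Brunel (2018). Methods for estimation of convex sets. \emph{Statist. Sci.} 33, 615--632.

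\bibitem{Bru19} V.-E. Brunel (2019). Uniform behaviors of random polytopes under the Hausdorff metric. \emph{Bernoulli} 25, 1770--1793.

\bibitem{Caf91} L.~A. Caffarelli (1991). Some regularity properties of solutions of Monge Amp\`ere equation. \emph{Comm. Pure Appl. Math.} 44, 965--969.

\bibitem{CGW18} T.~T. Cai, A. Guntuboyina and Y. Wei (2018). Adaptive estimation of planar convex sets. \emph{Ann. Statist.} 46, 1018--1049.

\bibitem{DW96} L. D\"umbgen and G. Walther (1996). Rates of convergence for random approximations of convex sets. \emph{Adv. in Appl. Probab.} 28, 384--393.

\bibitem{ELR70} G. Ewald, D.~G. Larman and C.~A. Rogers (1970). The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. \emph{Mathematika} 17, 1--20.

\bibitem{GJW01} P. Groeneboom, G. Jongbloed and J.~A. Wellner (2001). Estimation of a convex function: characterizations and asymptotic theory. \emph{Ann. Statist.} 29, 1653--1698.

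\bibitem{Han21} Q. Han (2021). Set structured global empirical risk minimizers are rate optimal in general dimensions. \emph{Ann. Statist.} 49, 2642--2671.

\bibitem{Har87} J.~A. Hartigan (1987). Estimation of a convex density contour in two dimensions. \emph{J. Amer. Statist. Assoc.} 82, 267--270.

\bibitem{KT93} A.~P. Korostelev and A.~B. Tsybakov (1993). \emph{Minimax Theory of Image Reconstruction}. Springer.

\bibitem{KT94} A.~P. Korostelev and A.~B. Tsybakov (1994). Asymptotic efficiency in estimation of a convex set. \emph{Problemy Peredachi Informatsii} 30(4), 33--44.

\bibitem{KRG20} G. Kur, A. Rakhlin and A. Guntuboyina (2020). On suboptimality of least squares with application to estimation of convex bodies. \emph{Conference on Learning Theory}. arXiv:2006.04046.

\bibitem{Mac52} A.~M. Macbeath (1952). A theorem on non-homogeneous lattices. \emph{Ann. of Math.} 56, 269--293.

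\bibitem{MT95} E. Mammen and A.~B. Tsybakov (1995). Asymptotical minimax recovery of sets with smooth boundaries. \emph{Ann. Statist.} 23, 502--524.

\bibitem{MN06} P. Massart and \'E. N\'ed\'elec (2006). Risk bounds for statistical learning. \emph{Ann. Statist.} 34, 2326--2366.

\bibitem{Meg84} N. Megiddo (1984). Linear programming in linear time when the dimension is fixed. \emph{J. ACM} 31, 114--127.

\bibitem{PQS07} P. Pol\'a\v{c}ik, P. Quittner and P. Souplet (2007). Singularity and decay estimates in superlinear problems via Liouville-type theorems, I. \emph{Duke Math. J.} 139, 555--579.

\bibitem{Pol95} W. Polonik (1995). Measuring mass concentrations and estimating density contour clusters: an excess mass approach. \emph{Ann. Statist.} 23, 855--881.

\bibitem{PSSW24} J. Prochno, C. Sch\"utt, M. Sonnleitner and E.~M. Werner (2024). Random approximation of convex bodies in Hausdorff metric. arXiv:2404.02870.

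\bibitem{Rad46} R. Rado (1946). A theorem on general measure. \emph{J. London Math. Soc.} 21, 291--300.

\bibitem{SZ24} J. Schmidt-Hieber and P. Zamolodtchikov (2024). Local convergence rates of the nonparametric least squares estimator with applications to transfer learning. \emph{Bernoulli} 30. arXiv:2204.05003.

\bibitem{Sch14} R. Schneider (2014). \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. Cambridge University Press.

\bibitem{SSN09} A. Singh, C. Scott and R. Nowak (2009). Adaptive Hausdorff estimation of density level sets. \emph{Ann. Statist.} 37, 2760--2782.

\bibitem{Tsy97} A.~B. Tsybakov (1997). On nonparametric estimation of density level sets. \emph{Ann. Statist.} 25, 948--969.

\bibitem{Tsy09} A.~B. Tsybakov (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\end{thebibliography}

\end{document}
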